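# Six problems on Radon–Nikodým compacta

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct, in ZFC, a quasi Radon–Nikodým compact space that is not a continuous image of any Radon–Nikodým (RN) compact space. We also construct a union of two RN compacta that is not RN, and an RN compactum whose closed convex hull is compact but not RN. These examples have weight $\mathfrak b$, which is the least possible. Finally, we construct an RN compactum that is neither a continuous image of a zero-dimensional RN compactum nor embeddable in the space of probability measures on a scattered compactum. This settles the six problems listed by Avilés and Koszmider in their solution of Namioka's continuous image problem.

## 1. Introduction

All spaces are Hausdorff. We write $P(K)$ for the Radon probability measures on a compact space $K$, with the weak\* topology, and $\hat x$ for the Dirac measure at $x$. A metric $d$ *fragments* $K$ if every nonempty subset of $K$ has nonempty relatively open subsets of arbitrarily small $d$-diameter. A compact space $K$ is:

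- *Radon–Nikodým* (RN) if it is homeomorphic to a weak\* compact subset of the dual of an Asplund space. Equivalently, a lower semicontinuous metric fragments $K$ [N1].
- *quasi RN* if it is fragmented by a metric for which any two distinct points have neighbourhoods at positive distance. By [N2], this condition of Reznichenko is equivalent to the definition of Arvanitakis [Ar]. By [Av], it is also equivalent to the countable lower fragmentability of [FHM].
- *weakly RN* (WRN) if it is homeomorphic to a weak\* compact subset of the dual of a Banach space not containing $\ell_1$ [GM].

RN compacta are WRN, and continuous images of RN compacta are quasi RN [Ar].

### Previous results

Avilés [Av] proved that every quasi RN compactum of weight less than the bounding number $\mathfrak b$ is RN. Avilés and Koszmider [AK] answered a question of Namioka by constructing a non-RN continuous image of an RN compactum, of weight $\mathfrak c$. Martínez-Cervantes [M] modified their example so that it is not WRN.

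Martínez-Celis and Morawski [MM] obtained an example of weight $\aleph_1$ from the principle $\diamondsuit(\mathrm{non}(\mathcal M))$. They showed that their method cannot go below $\mathrm{non}(\mathcal M)$, and asked whether an example of weight $\aleph_1<\mathrm{non}(\mathcal M)$ is consistent. Matoušková and Stegall [MS] proved that a union of two RN compacta is RN under additional hypotheses, for instance when the intersection is metrizable, $G_\delta$ or scattered.

The introduction of [AK] ends with the following problems (see also [AKa]). To my knowledge, all have remained open.

1. Is every quasi RN compactum a continuous image of an RN compactum?
2. Is $\mathfrak b$ the least weight of a counterexample to Namioka's question?
3. Is the union of two RN compacta RN?
4. Is the compact closed convex hull of an RN compactum RN?
5. Is every RN compactum a continuous image of a zero-dimensional RN compactum?
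6. Does every RN compactum embed in $P(S)$ for some scattered compact $S$?

### New results

The answer to Problem 2 is yes, and the answer to the other five is no. All results are theorems of ZFC.

**Theorem A.** *There is a quasi RN compact space $K$ of weight $\mathfrak b$ that is not a continuous image of any RN compact space, or even of any WRN compact space. The Banach space $C(K)$ is $\sigma$-Asplund generated in the sense of [FMZ], but is not isomorphic to a subspace of an Asplund generated space.*

**Theorem B.** *There is a compact space of weight $\mathfrak b$ that is the union of two closed RN subspaces but is not WRN. There is also an RN compact subset of a locally convex space whose closed convex hull is compact, has weight $\mathfrak b$, and is not WRN.*

Together with Avilés' theorem, this shows that the least weight of an RN compactum with a non-RN continuous image is exactly $\mathfrak b$. In particular, the conclusion of the main theorem of [MM] is equivalent to $\mathfrak b=\aleph_1$. The question of [MM] has a positive answer, since $\mathfrak b=\aleph_1<\mathrm{non}(\mathcal M)$ in the random model.

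**Theorem C.** *There is an RN compact space $K$ of weight at most $\mathfrak c$ that is not a continuous image of a closed subspace of $P(S)$ for any scattered compact $S$. It is not a continuous image of a zero-dimensional RN compactum. The Asplund generated space $C(K)$ is not isomorphic to $C(L)$ for any zero-dimensional compact $L$.*

We do not determine the least possible weight in Theorem C.

The attaching construction of Section 2 is a form of the resolutions used in [AK]. The idea of destroying a metric by chaining many short intervals also comes from [AK]. The main new ingredients are a substitute for the triangle inequality that survives continuous images (Section 3), the use of tuples of ordinals in place of guessing principles (Section 4), and a twisted circle bundle over a tree (Section 7).

**Notation.** Let $\Delta=2^\omega$, with the metric $2^{-\min\{l\,:\,z(l)\ne z'(l)\}}$, and let $\Delta_l^i=\{z:z(l)=i\}$. Recall that $\mathfrak b$ is regular and uncountable. Fix a sequence $(f_\xi)_{\xi<\mathfrak b}$ in $\omega^\omega$ that is strictly increasing and unbounded under eventual domination. "Club" means closed and unbounded. A sequence of sets *converges* to a point if every neighbourhood of the point contains all but finitely many of the sets.

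## 2. Cell spaces

A *cell space* is a locally compact space $X$ partitioned into compact sets, called *cells*, such that:

- each cell carries a fixed compatible metric bounded by $1$;
- every nonempty $F\subseteq X$ meets some cell in a nonempty relatively open subset of $F$.

The *cell metric* $d$ agrees with the given metric on each cell and equals $1$ between different cells. It fragments $X$. "Uniformly continuous" will always refer to cell metrics. All other topological terms refer to the given topology.

The one-point compactification $X^+=X\cup\{\infty\}$ is a cell space, with the extra cell $\{\infty\}$. Each cell has a countable network, and weight equals network weight for compact spaces. So if $X$ has at most $\kappa\ge\aleph_0$ cells, then $X^+$ has weight at most $\kappa$.

Call $X$ *uniform* if the points of $X^+$ are separated by real functions on $X$ that are continuous, compactly supported and uniformly continuous. Here and below, functions are extended by zero when necessary.

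**Lemma 2.1.** *Let $X$ be a cell space.*

*(a) If $X$ is uniform, then $X^+$ is quasi RN.*

*(b) Let $M\subseteq X^+$ be closed. Suppose that a bounded family $\mathcal F\subseteq C(M)$ separates points, and that its restriction to $M\cap Q$ is equicontinuous for each cell $Q$. Then $M$ is RN.*

*Proof.* (a) Let $f$ be continuous and uniformly continuous, with $|f(x)-f(y)|=3\eta>0$. Then the open sets $\{|f-f(x)|<\eta\}$ and $\{|f-f(y)|<\eta\}$ are at positive $d$-distance.

(b) The metric $\sup_{f\in\mathcal F}|f(x)-f(y)|$ is lower semicontinuous. It fragments $M$: first pass to a relatively open subset lying in one cell, and then use equicontinuity. ∎

Topological sums of uniform cell spaces are uniform cell spaces. If $X$ is a cell space and $W$ is locally compact and scattered, then $X\times W$ is a cell space with cells $Q\times\{w\}$. To check this for a set $F$, start with an isolated point of the projection of $F$ to $W$. Since $W$ has a base of compact open sets, $X\times W$ is uniform if $X$ is.

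**Attaching.** Let $X$ be a cell space. Suppose that for each $b$ in some index set we are given:

- a locally finite sequence $(G_{b,k})_k$ of pairwise disjoint compact open subsets of $X$, each a union of cells, with union $G_b$;
- a cell space $Y_b$ with finitely many cells;
- a continuous map $g_b:G_b\to Y_b$.

Assume that $G_b\cap G_c$ is compact whenever $b\ne c$. Put
$$X'=X\sqcup\bigsqcup_bY_b,\qquad D_b=G_b\cup Y_b,$$
and extend $g_b$ by the identity to $\bar g_b:D_b\to Y_b$. As a base for $X'$, take the open subsets of $X$ and the sets
$$\bar g_b^{-1}(V)\setminus F,\qquad V\subseteq Y_b\text{ open},\quad F\subseteq X\text{ compact}.\tag{1}$$

**Lemma 2.2.** *The space $X'$, with the cells of $X$ and of all the $Y_b$, is a cell space. Moreover:*

*(a) $D_b$ is compact and open, and $\bar g_b$ is continuous.*

*(b) If $A_k\subseteq G_{b,k}\cap g_b^{-1}(y)$ for $k$ in an infinite set, then these $A_k$ converge to $y$.*

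*(c) If $X$ is uniform and each $g_b$ is uniformly continuous, then $X'$ is uniform.*

*Proof.* The proposed base is closed under finite intersections and induces the original topologies on $X$ and on each $Y_b$. A point of $X$ is separated from $Y_b$ by taking for $F$ a compact neighbourhood of that point. The sets $Y_b$ and $Y_c$ are separated by taking $F=G_b\cap G_c$. Points within $Y_b$ are separated by $\bar g_b$. So $X'$ is Hausdorff.

Given a cover of $D_b$ by basic sets, finitely many sets of the form (1) cover $Y_b$. They cover $D_b$ except for a subset of $G_b\cap F$, for some compact $F\subseteq X$. The set $G_b\cap F$ is compact, since $G_b$ is closed in $X$. This gives (a) and local compactness.

The subspace $X$ is open, and $X'\setminus X$ is the topological sum of the $Y_b$. Hence $X'$ is a cell space. Part (b) holds because a compact subset of $X$ meets only finitely many $G_{b,k}$. For (c), use the separating functions of $X$ together with the functions $u\circ\bar g_b$ on $D_b$, for $u\in C(Y_b)$. ∎

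## 3. Gauges

A *gauge* on a compact space $K$ assigns a number $\rho(A,B)\ge0$ to each pair of nonempty closed subsets, subject to the following conditions. We identify points with singletons.

**(G1)** $\rho(x,y)=0$ if and only if $x=y$. Enlarging $A$ or $B$ does not increase $\rho(A,B)$.

**(G2)** If $\rho(A,B)>\varepsilon$, then $A$ and $B$ have closed neighbourhoods $A'$ and $B'$ with $\rho(A',B')>\varepsilon$.

**(G3)** If $\varphi,\psi:\Delta\to K$ are embeddings, $\varepsilon\ge 0$, and $\rho(\varphi(z),\psi(z))\le\varepsilon$ for a dense set of $z$, then
$$\limsup_{l\to\infty}\rho\big(\varphi[\Delta_l^0],\psi[\Delta_l^1]\big)\le\varepsilon .$$

Conditions (G1) and (G2), with the tube lemma, give:

**(G2′)** If $Z\times W$ is a subspace of $K$ and $A,B\subseteq Z$ are nonempty and compact, then $\{w:\rho(A\times\{w\},B\times\{w\})\le\varepsilon\}$ is closed in $W$.

**Lemma 3.1.** *Every continuous image $K$ of a WRN compact space has a gauge. If $K$ itself is WRN, it has a gauge whose restriction to points is a metric.*

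*Proof.* Let $\pi:L\to K$ be a continuous surjection. We may assume that $L$ is a weak\* compact subset of the unit ball of $V^*$, where $V$ does not contain $\ell_1$. View the unit ball $B_V$ as a set of functions on $L$, and put
$$\mathcal F=\{2^{-k}v_1\cdots v_k:k\ge0,\ v_i\in B_V\}\subseteq C(L).$$
By Rosenthal's theorem [R], every sequence in $B_V$ has a weakly Cauchy subsequence. It follows that every sequence in $\mathcal F$ has a pointwise convergent subsequence. By dominated convergence, $\mathcal F$ is relatively norm compact in $L_2(\mu)$ for every $\mu\in P(L)$.

The span of $\mathcal F$ is dense in $C(L)$, by the Stone–Weierstrass theorem. Hence
$$\|\mu\|_{\mathcal F}=\sup_{f\in\mathcal F}\Big|\int f\,d\mu\Big|$$
is a weak\* lower semicontinuous norm on $C(L)^*$. Define
$$\rho(A,B)=\min\{\|\mu-\nu\|_{\mathcal F}:\mu\in P(\pi^{-1}A),\ \nu\in P(\pi^{-1}B)\}.$$
The minimum is attained by compactness, and (G1) follows. If $\pi$ is the identity, then $\rho(x,y)=\|\hat x-\hat y\|_{\mathcal F}$ is a metric.

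For (G2), suppose that $\rho(A',B')\le\varepsilon$ for all closed neighbourhoods $A',B'$ of $A,B$. The sets
$$\{(\mu,\nu)\in P(\pi^{-1}A')\times P(\pi^{-1}B'):\|\mu-\nu\|_{\mathcal F}\le\varepsilon\}$$
form a downward directed family of nonempty compact sets. A point of their intersection witnesses $\rho(A,B)\le\varepsilon$.

For (G3), put $L_\varphi=\pi^{-1}\varphi[\Delta]$ and $p=\varphi^{-1}\pi:L_\varphi\to\Delta$. Define $q:L_\psi\to\Delta$ in the same way. For each $s\in2^{<\omega}$, choose $z_s$ in the dense set extending $s$. Then choose $\mu_s\in P(p^{-1}(z_s))$ and $\nu_s\in P(q^{-1}(z_s))$ with $\|\mu_s-\nu_s\|_{\mathcal F}\le\varepsilon$. Let $(\mu,\nu)\in P(L_\varphi)\times P(L_\psi)$ be a cluster point of the sequence
$$2^{-k}\sum_{s\in2^k}(\mu_s,\nu_s).$$
The images $p(\mu)$ and $q(\nu)$ both equal the Haar measure on $\Delta$. So
$$\mu_l^i=2\mu|_{p^{-1}\Delta_l^i}\quad\text{and}\quad\nu_l^i=2\nu|_{q^{-1}\Delta_l^i}$$
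are probability measures.

The sets to which we restrict are clopen in $L_\varphi$ and $L_\psi$ respectively. Therefore $\mu_l^1-\nu_l^1$ is a weak\* cluster point of the averages
$$2^{1-k}\sum_{s\in2^k,\ s(l)=1}(\mu_s-\nu_s),\qquad k>l,$$
and so $\|\mu_l^1-\nu_l^1\|_{\mathcal F}\le\varepsilon$.

The functions $w_l(x)=(-1)^{p(x)(l)}$ are orthonormal in $L_2(\mu)$, where $\mathcal F$ is relatively compact. Hence
$$\|\mu_l^0-\mu_l^1\|_{\mathcal F}=2\sup_{f\in\mathcal F}\Big|\int fw_l\,d\mu\Big|\longrightarrow0 .$$
Thus $\limsup_l\|\mu_l^0-\nu_l^1\|_{\mathcal F}\le\varepsilon$, which proves (G3). ∎

## 4. Two lemmas on ordinals

Let $\kappa$ be a regular uncountable cardinal with the order topology. For $C\subseteq\kappa$, let $[C]^N$ be the set of strictly increasing $N$-tuples from $C$, as a subspace of $\kappa^N$. For $N=0$ this is a singleton. The space $[\kappa]^N$ is open in $\kappa^N$, so it is locally compact and scattered.

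The first lemma is a standard diagonal intersection argument.

**Lemma 4.1.** *Let $C\subseteq\kappa$ be a club, and let $[C]^N$ be covered by closed sets $F_m\subseteq[\kappa]^N$, $m\in\omega$. Then some $F_m$ contains $[C']^N$ for a club $C'$.*

*Proof.* The case $N=0$ is trivial. Assume the result for $N$, and consider a cover of $[C]^{N+1}$. For $\alpha\in C$, the sections of the $F_m$ with first coordinate $\alpha$ are closed and cover $[C\setminus(\alpha+1)]^N$. So there are $m_\alpha$ and a club $C_\alpha$ with $\{\alpha\}\times[C_\alpha]^N\subseteq F_{m_\alpha}$.

Choose an unbounded $A\subseteq C$ on which $m_\alpha$ has a constant value $m$. Let $C'$ be the club of all limit points $\beta$ of $A$ that belong to $C_\alpha$ for every $\alpha\in A\cap\beta$. If $(\alpha,\bar\beta)\in[C']^{N+1}$, then $(\alpha',\bar\beta)\in F_m$ for all $\alpha'\in A\cap\alpha$. Since $F_m$ is closed, $(\alpha,\bar\beta)\in F_m$. ∎

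For each $\delta<\kappa$ of cofinality $\omega$, fix a strictly increasing sequence $(c_\delta(k))_{k\in\omega}$ cofinal in $\delta$. Define the compact open rectangles
$$R_{\delta,k}=\big(c_\delta(k),c_\delta(k+1)\big]\times\big(c_\delta(k+1),\delta\big]\subseteq[\kappa]^2 .$$

**Lemma 4.2.**

*(a) For fixed $\delta$, the $R_{\delta,k}$ are pairwise disjoint and form a locally finite family in $[\kappa]^2$.*

*(b) If $\gamma<\delta$, then $\bigcup_jR_{\gamma,j}$ meets only finitely many $R_{\delta,k}$.*

*(c) If $C\subseteq\delta$ is cofinal in $\delta$, then $[C]^2$ meets infinitely many $R_{\delta,k}$.*

*Proof.* (a) Disjointness is clear. Consider $(\alpha,\beta)\in[\kappa]^2$. If $\alpha<\delta$, the neighbourhood $\{(\alpha',\beta'):\alpha'\le\alpha\}$ meets only finitely many rectangles. Otherwise $\beta>\delta$, and the neighbourhood $\{(\alpha',\beta'):\beta'>\delta\}$ meets none.

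(b) Points of $\bigcup_jR_{\gamma,j}$ have first coordinate below $\gamma$.

(c) Choose $\alpha\in C$ as large as desired, with $\alpha\in(c_\delta(k),c_\delta(k+1)]$. Then choose $\beta\in C$ above $c_\delta(k+1)$. ∎

We will use (a) and (b) as follows. Suppose that $Z$ is a cell space and that the sets $V_{\delta,k}\subseteq Z$ are compact open unions of cells. Then the sets
$$G_{\delta,k}=V_{\delta,k}\times R_{\delta,k}\subseteq Z\times[\kappa]^2$$
satisfy the requirements for attaching. Indeed, for $\gamma<\delta$, the intersection $G_\gamma\cap G_\delta$ is a closed subset of a finite union of sets $G_{\delta,k}$.

## 5. Proof of Theorem B

Take $\kappa=\mathfrak b$. Give $J=\{(n,j):n\ge1,\ 0\le j<4^n\}$ the discrete topology. Let
$$W=J\times[\mathfrak b]^2,\qquad X=\Delta\times W,$$
with cells $\Delta\times\{w\}$. For each $\delta<\mathfrak b$ of cofinality $\omega$, attach a single cell $Y_\delta=[0,1]$, using
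$$G_{\delta,k}=\Delta\times\{(n,j)\in J:n\le k\}\times R_{\delta,k},\qquad
g_\delta(z,n,j,\tau)=\frac{j+z(f_\delta(n))}{4^n}.$$
Let $K=(X')^+$. Its weight is at most $\mathfrak b$. It is the union of the two closed sets
$$K_i=K\setminus\{(z,n,j,\tau)\in X:j\not\equiv i\pmod 2\},\qquad i=0,1.$$

**Each $K_i$ is RN.** Fix $i$. For each $\delta$, consider a random number in $[0,1]$ with independent base-$4$ digits, distributed as follows. The $n$-th digit takes each of the two values of parity $i$ with probability $p_n=2^{-f_\delta(n)-2}$. It takes each of the other two values with probability $\frac12-p_n$.

This distribution has no atoms and has full support. So its distribution function $\theta_\delta:[0,1]\to[0,1]$ is continuous and strictly increasing. Moreover,
$$\theta_\delta\big((j+1)4^{-n}\big)-\theta_\delta\big(j4^{-n}\big)\le p_n\le 2^{-f_\delta(n)}\qquad\text{if }j\equiv i\pmod2.\tag{2}$$

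Let $\mathcal F$ consist of the restrictions to $K_i$ of the following continuous functions:

- $1_{\Delta\times V}$ and $(z,w)\mapsto2^{-l}z(l)1_V(w)$, for $V\subseteq W$ compact open and $l\in\omega$;
- $1_{D_\delta}$ and $\theta_\delta\circ\bar g_\delta$, for each $\delta$.

This family is bounded and separates points. By (2), all its members are $1$-Lipschitz on each Cantor cell contained in $K_i$. On a cell $Y_\delta$, all members but one are constant. So $K_i$ is RN by Lemma 2.1(b).

**$K$ is not WRN.** Suppose otherwise. By Lemma 3.1, $K$ has a gauge $\rho$ that is a metric on points. Let $F_{n,m}$ be the set of $\tau\in[\mathfrak b]^2$ such that
$$\rho\big(\Delta_l^0\times\{(n,j,\tau)\},\ \Delta_l^1\times\{(n,j,\tau)\}\big)\le8^{-n}
\quad\text{for all }j<4^n\text{ and }l\ge m.$$
These sets are closed by (G2′). For fixed $n$ they cover $[\mathfrak b]^2$, by (G3) with $\varphi=\psi$ and $\varepsilon=0$. Apply Lemma 4.1 for each $n$ and intersect the resulting clubs. This gives integers $m_n$ and one club $C$ with $[C]^2\subseteq F_{n,m_n}$ for all $n$.

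For every sufficiently large $\delta<\mathfrak b$, we have $f_\delta(n)\ge m_n$ for infinitely many $n$. Fix such a $\delta$ that has cofinality $\omega$ and is a limit point of $C$.

Let $n$ satisfy $l:=f_\delta(n)\ge m_n$, and let $j<4^n$. By Lemma 4.2(c), there are $\tau_k\in[C]^2\cap R_{\delta,k}$ for infinitely many $k\ge n$. By Lemma 2.2(b), for $e=0,1$ the sets $\Delta_l^e\times\{(n,j,\tau_k)\}$ converge to $(j+e)4^{-n}\in Y_\delta$. So (G2) gives
$$\rho\big(j4^{-n},(j+1)4^{-n}\big)\le8^{-n}\quad\text{in }Y_\delta .$$
Summing over $j$, the endpoints of $Y_\delta$ are at distance at most $2^{-n}$. This holds for infinitely many $n$, contradicting (G1).

Thus $K$ is a non-WRN continuous image of the RN compactum $K_0\oplus K_1$. By Avilés' theorem, both spaces have weight exactly $\mathfrak b$.

**The convex hull.** In $(C(K)^*,w^*)\times\mathbb R$, consider
$$M=\{(\hat x,i):i\in\{0,1\},\ x\in K_i\}.$$
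This set is homeomorphic to $K_0\oplus K_1$, so it is RN. Its closed convex hull $H$ lies in $P(K)\times[0,1]$, so $H$ is compact and has weight at most $\mathfrak b$. Since $\infty\in K_0\cap K_1$, the map
$$x\mapsto\big(\tfrac12\hat x+\tfrac12\hat\infty,\ \tfrac12\big)$$
embeds $K$ in $H$. Hence $H$ has weight $\mathfrak b$ and is not WRN. ∎

## 6. Proof of Theorem A

A general gauge need not satisfy the triangle inequality, so the chaining argument above is unavailable. Instead we apply (G3) repeatedly. This produces functions that vary by at most $1$ on each cell, but whose level sets at $0$ and $n$ are forced to be close.

An *$n$-test* on a cell space is a function $h:D\to\{0,\dots,n\}$ such that:

- $D$ is a compact open union of cells;
- $h$ is continuous and uniformly continuous, and takes the values $0$ and $n$;
- $|h(x)-h(y)|\le1$ whenever $x,y\in D$ lie in the same cell.

### 6.1. The spaces $X_n$

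Take $\kappa=\omega_1$, and let $\Lambda$ be the set of nonzero countable limit ordinals. Fix $r:\omega_1\to\Delta$ taking each value in some countable dense set on a stationary set. Then $r[C]$ is dense for every club $C$.

For $\delta\in\Lambda$, fix locally constant maps $r_{\delta,k}:[0,\delta]\to\Delta$, $k\in\omega$, such that
$$\text{for each }\lambda\le\delta,\qquad r_{\delta,k}(\lambda)=r(\lambda)\text{ for all large }k.\tag{3}$$
To obtain them, enumerate the countable zero-dimensional space $[0,\delta]$ and make $r_{\delta,k}$ agree with $r$ at the first $k$ points.

We define uniform cell spaces $X_n$ with at most $\aleph_1$ cells, and nonempty families $\mathcal H_n$ of at most $\aleph_1$ many $n$-tests on $X_n$. Let $X_0$ be a point, and let $\mathcal H_0$ consist of the zero function.

Given $X_n$ and $\mathcal H_n$, choose $u_\delta\in\mathcal H_n$ for $\delta\in\Lambda$ so that each member of $\mathcal H_n$ occurs on a stationary set. For each $\delta\in\Lambda$, attach to $X_n\times\omega_1\times[\omega_1]^2$ the space
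$$Y^{n+1}_\delta=\{0,\dots,n\}\times\Delta,\qquad\text{with cells }\{i\}\times\Delta,$$
using
$$G_{\delta,k}=\operatorname{dom}(u_\delta)\times[0,\delta]\times R_{\delta,k},\qquad
g_\delta(x,\lambda,\tau)=\big(u_\delta(x),r_{\delta,k}(\lambda)\big)\ \text{ on }G_{\delta,k}.$$
Call the result $X_{n+1}$, and write $D^{n+1}_\delta=G_\delta\cup Y_\delta^{n+1}$.

The map $g_\delta$ is continuous. It is uniformly continuous because $u_\delta$ is, and because the second coordinate is constant on each cell. So $X_{n+1}$ is uniform by Lemma 2.2(c).

Put $\sigma_l(i,z)=i+z(l)$, and define
$$h^{n+1}_{\delta,l}=\sigma_l\circ\bar g_\delta:D_\delta^{n+1}\to\{0,\dots,n+1\}.$$
On a cell in $G_\delta$, this function equals $u_\delta$ plus a constant. On a cell $\{i\}\times\Delta$ of $Y_\delta^{n+1}$, it takes only the values $i$ and $i+1$. It equals $0$ and $n+1$, respectively, on the subsets
$$A^{n+1}_{\delta,l}=\{0\}\times\Delta_l^0\qquad\text{and}\qquad B^{n+1}_{\delta,l}=\{n\}\times\Delta_l^1$$
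of $Y_\delta^{n+1}$. Hence it is an $(n+1)$-test. Let $\mathcal H_{n+1}=\{h^{n+1}_{\delta,l}:\delta\in\Lambda,\ l\in\omega\}$.

We will need only the case $N=0$ of the next proposition. The extra parameters make the induction work.

**Proposition 6.1.** *Let $n,N\ge0$ and $\varepsilon>0$. Let $\rho$ be a gauge on a compact space containing $X_n\times[\omega_1]^N$ as a subspace. Write $\rho_{\bar\gamma}(A,B)=\rho(A\times\{\bar\gamma\},B\times\{\bar\gamma\})$.*

*(a) There are $h\in\mathcal H_n$ and a club $C$ such that $\rho_{\bar\gamma}(h^{-1}(0),h^{-1}(n))\le\varepsilon$ for all $\bar\gamma\in[C]^N$.*

*(b) If $n\ge1$, there are $\delta\in\Lambda$, $m\in\omega$ and a club $C$ such that $\rho_{\bar\gamma}(A^n_{\delta,l},B^n_{\delta,l})\le\varepsilon$ for all $l\ge m$ and $\bar\gamma\in[C]^N$.*

*Proof.* By (G1), (a) holds for $n=0$, and (b) implies (a) for $n\ge1$. So it suffices to deduce (b) for $(n+1,N)$ from (a) for $(n,N+3)$.

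We have inclusions of subspaces
$$X_n\times[\omega_1]^{N+3}\subseteq X_n\times\omega_1\times[\omega_1]^2\times[\omega_1]^N\subseteq X_{n+1}\times[\omega_1]^N .$$
By (a), there are $h\in\mathcal H_n$ and a club $C$ such that
$$\rho\big(h^{-1}(0)\times\{(\lambda,\tau,\bar\gamma)\},\ h^{-1}(n)\times\{(\lambda,\tau,\bar\gamma)\}\big)\le\varepsilon/2\tag{4}$$
whenever $(\lambda,\tau,\bar\gamma)\in[C]^{N+3}$. By stationarity, we can choose a limit point $\delta$ of $C$ such that $u_\delta=h$ and $r[C\cap\delta]$ is dense in $\Delta$.

Fix $\bar\gamma\in[C\setminus\delta]^N$ and $\lambda\in C\cap\delta$. By Lemma 4.2(c), for infinitely many $k$ there is
$$\tau_k\in R_{\delta,k}\cap[C\cap(\lambda,\delta)]^2 .$$
Then (4) applies to $(\lambda,\tau_k,\bar\gamma)$. For $i\in\{0,n\}$, the set $h^{-1}(i)\times\{(\lambda,\tau_k)\}$ lies in $G_{\delta,k}$. By (3), $g_\delta$ maps it to $(i,r(\lambda))$ when $k$ is large. So these sets converge to $(i,r(\lambda))\in Y_\delta^{n+1}$. By (G2), the points of $Y^{n+1}_\delta$ satisfy
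$$\rho_{\bar\gamma}\big((0,z),(n,z)\big)\le\varepsilon/2\qquad\text{for all }z\in r[C\cap\delta].$$

Since $r[C\cap\delta]$ is dense, (G3) shows that $\bar\gamma$ belongs to one of the sets
$$F_m=\{\bar\beta\in[\omega_1]^N:\rho_{\bar\beta}(A^{n+1}_{\delta,l},B^{n+1}_{\delta,l})\le\varepsilon\text{ for all }l\ge m\}.$$
Thus the $F_m$ cover $[C\setminus\delta]^N$. They are closed by (G2′), so Lemma 4.1 gives (b). ∎

### 6.2. The compact space

For $\xi\in\Lambda$, write $\Lambda\cap[0,\xi]$ as an increasing union of nonempty finite sets $\Lambda_{\xi,m}$, $m\in\omega$. For $n\ge1$, define a function on $\bigcup_{\delta\in\Lambda_{\xi,m}}D^n_\delta$ by
$$H^n_{\xi,m}(x)=h^n_{\delta,m}(x),\qquad\text{where }\delta\in\Lambda_{\xi,m}\text{ is least with }x\in D^n_\delta .$$
This pastes finitely many tests along clopen unions of cells. Since $Y_\delta^n\cap D^n_\gamma=\emptyset$ for $\gamma\ne\delta$, we have
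$$H^n_{\xi,m}=0\text{ on }A^n_{\delta,m}\quad\text{and}\quad H^n_{\xi,m}=n\text{ on }B^n_{\delta,m}\qquad\text{for all }\delta\in\Lambda_{\xi,m}.\tag{5}$$
So $H^n_{\xi,m}$ is an $n$-test.

Splitting $\mathfrak b$ into $\aleph_1$ cofinal sets gives pairwise disjoint unbounded families $\Gamma_\xi\subseteq\omega^\omega$, $\xi\in\Lambda$, each of size $\mathfrak b$.

For each nonempty $t\in\omega^{<\omega}$, let $X^t$ be a copy of $X_{|t|}$, and put $X=\bigoplus_tX^t$. For each $\xi\in\Lambda$ and $f\in\Gamma_\xi$, attach a single cell $Y_f=[0,1]$ as follows. For $n\ge1$, let $G_{f,n}$ be the domain of $H^n_{\xi,f(n)}$ in the copy $X^{f\restriction n}$, and put
$$g_f=\frac1nH^n_{\xi,f(n)}\quad\text{on }G_{f,n}.$$
Distinct functions $f$ share only finitely many initial segments, so the sets $G_f$ have compact pairwise intersections. Let $K=(X')^+$. Its weight is at most $\mathfrak b$.

**$K$ is quasi RN.** The map $g_f$ is uniformly continuous on each $G_{f,n}$, and varies by at most $1/n$ on each cell of $G_{f,n}$. Hence it is uniformly continuous on $G_f$. Lemmas 2.2(c) and 2.1(a) now apply.

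**$K$ has no gauge.** Suppose that $\rho$ is a gauge on $K$. Apply Proposition 6.1(b), with $N=0$, to each copy $X^t$. This gives $\delta_t\in\Lambda$ and $m_t\in\omega$ such that, in that copy,
$$\rho\big(A^{|t|}_{\delta_t,l},B^{|t|}_{\delta_t,l}\big)\le1/|t|\qquad\text{for all }l\ge m_t.\tag{6}$$
Choose $\xi\in\Lambda$ above all the countably many $\delta_t$. Increase each $m_t$ so that $\delta_t\in\Lambda_{\xi,m_t}$.

For each nonempty $s\in\omega^{<\omega}$, the set
$$\{f\supseteq s:f(n)<m_{f\restriction n}\text{ for all }n\ge|s|\}$$
consists of the branches of a finitely branching tree, so it is pointwise bounded. Countably many such sets cannot cover the unbounded family $\Gamma_\xi$. Hence some $f\in\Gamma_\xi$ satisfies $f(n)\ge m_{f\restriction n}$ for infinitely many $n$.

For these $n$, put $t=f\restriction n$, and consider the sets $A^n_{\delta_t,f(n)}$ and $B^n_{\delta_t,f(n)}$ in $X^t$. By (5), they lie in $G_{f,n}$, and $g_f$ maps them to $0$ and $1$ respectively. So they converge to the two endpoints of $Y_f$. By (6) and (G2), $\rho$ vanishes on this pair of distinct points. This contradicts (G1).

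By Lemma 3.1, $K$ is not a continuous image of a WRN compactum. By Avilés' theorem, its weight is exactly $\mathfrak b$.

**The Banach space $C(K)$.** Since $K$ is quasi RN, $C(K)$ is $\sigma$-Asplund generated [FMZ]. Suppose that $J:C(K)\to E$ is an isomorphic embedding, and that $U:V\to E$ is a bounded operator with dense range, where $V$ does not contain $\ell_1$. This covers the case where $E$ is Asplund generated. For large $c$, the operator $J^*$ maps the weak\* compact set
$$L=\{e^*\in cB_{E^*}:J^*e^*=\hat x\text{ for some }x\in K\}$$
onto a copy of $K$. The operator $U^*$ embeds $L$ in $V^*$, so $L$ is WRN. This is a contradiction. ∎

## 7. Proof of Theorem C

Let $\mathbb T=\mathbb R/\mathbb Z$. For a relation $R\subseteq S\times K$, write $R[s]=\{x:(s,x)\in R\}$.

**Proposition 7.1.** *There is an RN compact space $K$ of weight at most $\mathfrak c$ with the following property. Given scattered compacta $S_n$ and closed sets $R_n\subseteq S_n\times K$, $n\in\omega$, there is a copy $Q\subseteq K$ of $\mathbb T$ such that, for every $n$, if some section $R_n[s]$ meets $Q$, then some section $R_n[s']$ contains $Q$.*

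*Proof.* We build a circle bundle over a tree whose nodes list all possible guesses about the $R_n$. Such trees are a familiar diagonalization device, as in Shelah's black boxes.

**The tree.** For $x\in\mathbb T$ and $r\in[0,1]$, let $I(x,r)=x+[0,r]\subseteq\mathbb T$. Put
$$\Sigma=\big(\mathbb T\times(\{-1\}\cup[0,1])\big)^\omega,\qquad T=\bigcup_{\alpha<\omega_1}\Sigma^\alpha .$$
Then $|T|=\mathfrak c$. For $t\in T$, give the well-ordered set $T_t=\{s\in T:s\subseteq t\}$ its order topology, which is compact. If $v$ is the longest common initial segment of $t$ and $u$, then $T_t\cap T_u=T_v$ is clopen in both $T_t$ and $T_u$. So these topologies glue to a locally compact scattered topology on $T$, in which every $T_t$ is clopen.

**The twisting.** By recursion on the length of $t$, we define functions $e_t:T_t\to\mathbb T$ such that
$$e_t(t)=0,\qquad e_t-e_s\text{ is locally constant on }T_s\text{ whenever }s\subseteq t.\tag{7}$$
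At the root and at successor nodes, extend the function of the predecessor, if there is one, by $e_t(t)=0$.

For limit nodes, fix a sequence $(n_k,q_k)_{k\in\omega}$ that lists each element of $\omega\times(\mathbb Q/\mathbb Z)$ infinitely often. Let $t$ have limit length $\delta$, and write
$$t(\alpha)=(x_n^\alpha,r_n^\alpha)_{n\in\omega},\qquad \bar r_n=\limsup_{\alpha\to\delta}r_n^\alpha .$$
Choose $\alpha_0<\alpha_1<\cdots$ cofinal in $\delta$ with
$$|r_{n_k}^{\alpha_k}-\bar r_{n_k}|<2^{-k}.\tag{8}$$
Put $t_k=t\restriction\alpha_k$ and $T_{t_{-1}}=\emptyset$. Define $e_t(t)=0$ and
$$e_t=e_{t_k}+q_k-x_{n_k}^{\alpha_k}\quad\text{on }T_{t_k}\setminus T_{t_{k-1}}.\tag{9}$$
If $s\subsetneq t$, then finitely many of these clopen pieces cover $T_s$. On each of them, $e_t-e_s$ is locally constant by the inductive hypothesis. So (7) holds.

**The space.** Topologize $T_t\times\mathbb T$ so that
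$$\Phi_t(s,x)=(s,x+e_t(s))$$
is a homeomorphism onto $T_t\times\mathbb T$ with the product topology. By (7), these topologies agree on overlaps, and the overlaps are clopen. They glue to a locally compact Hausdorff topology on the set $X=T\times\mathbb T$, in which each $T_t\times\mathbb T$ is compact and open.

The projection to $T$ is continuous, and $T$ is scattered. So $X$ is a cell space with cells $Q_t=\{t\}\times\mathbb T$. Let $K=X^+$. Its weight is at most $\mathfrak c$.

For $t\in T$, take the function $\exp(2\pi i(x+e_t(s)))$ on $T_t\times\mathbb T$, extended by zero. The real and imaginary parts of these functions are continuous and bounded by $1$. They separate the points of $K$ and are $2\pi$-Lipschitz on every cell. By Lemma 2.1(b), $K$ is RN.

**Choosing the circle.** Let $S_n$ and $R_n$ be given. For $t\in T$, let $r_n(t)$ be the largest $r\in[0,1]$ such that
$$\{t\}\times I(x,r)\subseteq R_n[s]\quad\text{for some }x\in\mathbb T\text{ and }s\in S_n,$$
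and let $x_n(t)$ be a corresponding $x$. The maximum exists by compactness if some section of $R_n$ meets $Q_t$. Otherwise put $r_n(t)=-1$ and $x_n(t)=0$.

Define $w\in\Sigma^{\omega_1}$ recursively by
$$w(\alpha)=(x_n^\alpha,r_n^\alpha)_n:=\big(x_n(w\restriction\alpha),\,r_n(w\restriction\alpha)\big)_n .$$
For each $n$, the function $\beta\mapsto\sup_{\alpha\ge\beta}r_n^\alpha$ is nonincreasing on $\omega_1$, so it is eventually constant. Choose $\beta_0$ from which all these functions are constant, with values $r_n^*$. Then choose countable ordinals $\beta_0<\beta_1<\cdots$ such that
$$\sup\{r_n^\alpha:\beta_j\le\alpha<\beta_{j+1}\}=r_n^*\quad\text{for all }n,j.$$
Put $\delta=\sup_j\beta_j$ and $t=w\restriction\delta$. In the notation of the construction at $t$, we have $\bar r_n=r_n^*$, and therefore
$$r_n(t)=r_n^\delta\le\bar r_n\qquad\text{for all }n.\tag{10}$$

We claim that $Q=Q_t$ works. Suppose that some section of $R_n$ meets $Q_t$. Then $\bar r_n\ge r_n(t)\ge0$. Consider the closed set
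$$W=\{(s,x)\in S_n\times\mathbb T:\{t\}\times I(x,\bar r_n)\subseteq R_n[s]\}.$$

*The set $W$ projects onto $\mathbb T$.* Fix $q\in\mathbb Q/\mathbb Z$, and let $k$ range over the infinite set on which $(n_k,q_k)=(n,q)$. By (8), $r_n^{\alpha_k}\to\bar r_n$. So for large $k$ we have $r_n^{\alpha_k}\ge0$, and there is $s_k\in S_n$ with
$$\{t_k\}\times I(x_n^{\alpha_k},r_n^{\alpha_k})\subseteq R_n[s_k].$$
For each $a\in[0,1]$, (9) gives
$$\Phi_t(t_k,\,x_n^{\alpha_k}+ar_n^{\alpha_k})=(t_k,\,q+ar_n^{\alpha_k}).$$
Hence $(t_k,x_n^{\alpha_k}+ar_n^{\alpha_k})\to(t,q+a\bar r_n)$ in $K$. Let $s$ be a cluster point of $(s_k)$. Since $R_n$ is closed, $(s,q)\in W$. The projection of $W$ is thus dense and compact, so it equals $\mathbb T$.

*Some section of $W$ has interior.* Let $W_0\subseteq W$ be a minimal closed set projecting onto $\mathbb T$. Let $s$ be an isolated point of its projection to the scattered space $S_n$. Then $W_0\setminus(\{s\}\times\mathbb T)$ is a proper closed subset of $W_0$, so its projection misses an arc $I(x,\eta)$ with $\eta>0$. Thus $\{s\}\times I(x,\eta)\subseteq W$.

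It follows that $R_n[s]$ contains $\{t\}\times I(x,\min(1,\bar r_n+\eta))$. By (10),
$$\min(1,\bar r_n+\eta)\le r_n(t)\le\bar r_n .$$
This forces $r_n(t)=1$, so some section of $R_n$ contains $Q_t$. ∎

The first part of the next proof is the known representation of zero-dimensional RN compacta by scattered ones, due to Reznichenko and Arvanitakis [Ar].

**Lemma 7.2.** *If $L$ is a zero-dimensional RN compactum, then $P(L)$ embeds in $P(S)$ for some scattered compact $S$.*

*Proof.* Let $d$ be a lower semicontinuous fragmenting metric. For $n\ge1$, let $\mathcal A_n$ be the Boolean algebra of clopen sets that separate no two points at distance less than $1/n$. By lower semicontinuity and compactness, every clopen set belongs to some $\mathcal A_n$.

Let $q_n:L\to S_n$ be the canonical map onto the Stone space of $\mathcal A_n$. Given a nonempty closed $F\subseteq S_n$, take a minimal closed $H\subseteq L$ with $q_n[H]=F$. Take a nonempty relatively open $V\subseteq H$ of diameter less than $1/n$. Then $q_n$ is constant on $V$, and $F\setminus q_n[H\setminus V]$ is a relatively open singleton. So $S_n$ is scattered.

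Let $S$ be the one-point compactification of $\bigoplus_nS_n$. The map $\mu\mapsto\sum_{n\ge1}2^{-n}q_n(\mu)$ is a continuous injection of $P(L)$ into $P(S)$. ∎

*Proof of Theorem C.* Let $K$ be given by Proposition 7.1. Suppose that $S$ is scattered and compact, $M\subseteq P(S)$ is closed, and $\pi:M\to K$ is a continuous surjection. For integers $1\le p\le q$, put
$$R_{p,q}=\Big\{(\bar s,\pi(\mu)):\bar s\in S^p,\ \mu\in M,\ \mu\ge\frac1q\sum_{i=1}^p\hat s_i\Big\}\subseteq S^p\times K .$$
The spaces $S^p$ are scattered. The sets $R_{p,q}$ are compact, because the cone of positive measures is weak\* closed. Let $Q$ be the circle provided for this countable family, and fix distinct $x,y\in Q$.

Let $\varepsilon>0$ and $\mu\in\pi^{-1}(x)$. Every Radon measure on a scattered compactum is purely atomic [Ru]. Hence $\mu\ge\frac1q\sum_{i\le p}\hat s_i$ for some $p,q,\bar s$ with $p/q>1-\varepsilon$.

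So a section of $R_{p,q}$ meets $Q$, and therefore some section contains both $x$ and $y$. This gives $\mu'\in\pi^{-1}(x)$ and $\nu'\in\pi^{-1}(y)$ that dominate a common positive measure of mass $p/q$. Consequently $\|\mu'-\nu'\|<2\varepsilon$.

Thus the disjoint weak\* compact sets $\pi^{-1}(x)$ and $\pi^{-1}(y)$ are at norm distance zero. This is impossible, because the norm is weak\* lower semicontinuous. The first assertion is proved.

The second assertion follows from Lemma 7.2, since $L$ embeds in $P(L)$.

For the last assertion, recall that a compact space is RN if and only if its space of continuous functions is Asplund generated [F, Theorem 1.5.4]. Suppose that $C(K)$ is isomorphic to $C(L)$, with $L$ zero-dimensional. Then $L$ is RN, and $K$ embeds in $(B_{C(L)^*},w^*)$. This ball is the image of $P(L\oplus L)$ under the continuous map $(\mu_1,\mu_2)\mapsto\mu_1-\mu_2$. So $K$ is a continuous image of a closed subspace of $P(L\oplus L)$. By Lemma 7.2, this contradicts the first assertion. ∎
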